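\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[subsection]
\newtheorem*{Theo*}{Theorem}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Conj}[Theo]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Qp}{{\mathbf{Q}_p}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\pg}{(\phi,\Gamma)}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dR}{{\mathrm{dR}}}
\newcommand{\Iw}{{\mathrm{Iw}}}
\newcommand{\dcris}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\ddr}{\mathbf{D}_{\dR}}
\newcommand{\ddifm}{\mathbf{D}_{\mathrm{dif},m}}
\newcommand{\nrig}{\mathbf{N}_{\mathrm{rig}}}
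\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\isom}{\xrightarrow{\sim}}

\title[Local $\varepsilon$-isomorphisms and change of lattice]
{Local $\varepsilon$-isomorphisms and change of lattice:\\ a short proof of a theorem of Ishida and Nakamura}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a de Rham $\pg$-module over the Robba ring, and $\nrig(M)$ its $p$-adic differential equation.
Ishida and Nakamura proved that the big exponential map carries the de Rham $\varepsilon$-isomorphisms of the twists of $\nrig(M)$ to those of the twists of $M$.
In this article, we give a shorter proof.
We join the two modules by a chain of lattices, and resolve the Iwasawa cohomology of each successive quotient by a two-term complex.
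This resolution yields both the big exponential map and all of its specializations.
The proof needs neither theorem $\delta(D)$ nor the rank one case of the local $\varepsilon$-conjecture, and it treats generic and non-generic modules alike.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction/Notation}

Kato's local $\varepsilon$-conjecture \cite{Kat93}, \cite{FK06} predicts that the local factors in the functional equations of $L$-functions vary $p$-adically, once they are read as bases of determinants of Galois cohomology.
Nakamura \cite{Nak17a} extended it to $\pg$-modules over Robba rings.
We are concerned with the case of cyclotomic deformations.

Let $L/\Qp$ be a finite extension, $\Lambda=\calR_L^+(\Gamma)$ the distribution algebra of $\Gamma=\mathrm{Gal}(\Qp(\mu_{p^\infty})/\Qp)$, and $M$ a de Rham $\pg$-module over the Robba ring $\calR_L$.
There is a graded line $\Delta^\Iw_L(M)$ over $\Lambda$ whose fiber at a character $\delta$ of $\Gamma$ is the fundamental line $\Delta_L(M(\delta))$.
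For de Rham $\delta$, the Bloch--Kato maps and the local constants provide a trivialization $\varepsilon^\dR_L(M(\delta))$ of this fiber.
The conjecture asks for a trivialization $\varepsilon^\Iw_L(M)$ of $\Delta^\Iw_L(M)$ inducing all of them.
It is known for representations of rank one \cite{Kat93}, \cite{Ven13}, for crystalline representations \cite{BB08}, \cite{LVZ15}, for trianguline modules \cite{Nak17a}, and for representations of rank two \cite{Nak17b}, \cite{RJ18}.

The following theorem compares $M$ with Berger's $p$-adic differential equation $\nrig(M)$.
It was conjectured in \cite[Remark 4.15]{Nak17a} and is the main result of \cite{IN24}.

\begin{Theo*}[Ishida--Nakamura]
Put $N=\nrig(M)$.
There is a $\Lambda$-linear isomorphism
\[ \Exp(M):\Delta^\Iw_L(N)\isom\Delta^\Iw_L(M) \]
whose fiber $\Exp(M)_\delta$ at every de Rham character $\delta:\Gamma\to L^\times$ satisfies
\[ \Exp(M)_\delta\circ\varepsilon^\dR_L(N(\delta))=\varepsilon^\dR_L(M(\delta)). \]
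Hence $\varepsilon^\Iw_L(M)$ exists if and only if $\varepsilon^\Iw_L(N)$ does, and then it equals $\Exp(M)\circ\varepsilon^\Iw_L(N)$.
\end{Theo*}

Our purpose is to give a simpler proof, for the same isomorphism $\Exp(M)$.
In \cite{IN24}, the existence of $\Exp(M)$ rests on theorem $\delta(D)$ of \cite{Nak14}, which extends Perrin-Riou's $\delta(V)$ \cite{Per94}.
The interpolation formula is then computed for generic modules, by studying the effect of distributions on the Bloch--Kato maps.
The other modules are reached by induction on the rank, starting from the local $\varepsilon$-conjecture in rank one, which is the main theorem of \cite{Nak17a}.
A similar induction handles the worst characters in \cite{LVZ15}.

We work with quotients of lattices instead.
Suppose that $D'\subseteq D$ is obtained by raising $d$ Hodge--Tate weights from $j$ to $j+1$.
The Iwasawa cohomology of $D/D'$ is then computed by the complex
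\[ [\Lambda^d\xrightarrow{\ \nabla_j\ }\Lambda^d],\qquad \nabla_j=\frac{\log\gamma}{\log\chi(\gamma)}-j. \]
Its determinant has an evident basis, and multiplication by this basis is the cohomological part of the big exponential map.
At the trivial character the differential becomes $-j$.
For $j\neq0$ this accounts for the change of the $\Gamma$-factor.
For $j=0$ we express $\varepsilon^\dR_L(D)$ through a finite-dimensional complex $F(D)$, and check that $F(D')\subseteq F(D)$ and $D'\subseteq D$ have the same long exact sequence.
No cohomology group is required to vanish.
Besides the foundations needed to state the theorem, we use only Lazard's results on analytic functions and the explicit formulae for $\exp$ and $\exp^*$.

Several ingredients are borrowed.
Changing the lattice step by step, and the treatment of the $\Gamma$-factor and of $\det D$, follow \cite[\S4.4]{IN24}.
The description of Perrin-Riou's map by the operators $\nabla_j$ is due to Berger \cite{Ber03}.
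The cohomology of torsion quotients was studied by Liu \cite{Liu08}, and Proposition \ref{resolution}, which we prove in full, is in essence the computation behind Nakamura's proof of $\delta(D)$.
The complex $F(D)$ combines a complex of Bloch and Kato \cite{BK90} with a dual one, in the spirit of \cite[\S3.3]{FK06}.
Our contribution is to specialize the resolution itself and to compare the result with $F(D)/F(D')$.

The article is arranged in three further sections.
Section \ref{S2} collects the facts that we quote and computes the Iwasawa cohomology of $D/D'$.
Section \ref{S3} recalls the de Rham $\varepsilon$-isomorphisms and constructs $\Exp(M)$.
Section \ref{S4} proves the interpolation formula.

\medskip
\textit{Notation.}
The prime $p$ is arbitrary.
We fix a compatible system $(\zeta_{p^m})_m$ of primitive roots of unity, and put $L_m=\Qp(\zeta_{p^m})\otimes_\Qp L$.
We write $\chi$ for the cyclotomic character.
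A character $\delta$ of $\Gamma$ is de Rham of weight $k\in\Z$ if $\delta\chi^{-k}$ has finite order.
Let $p_\Delta$ be the averaging idempotent of the $p$-torsion subgroup $\Delta\subseteq\Gamma$.
Choose $\gamma\in\Gamma$ generating $\Gamma/\Delta$ topologically, and put $c=\log\chi(\gamma)$.
The total fraction ring of $\Lambda$ is denoted by $\calK$.

We use the determinant functor of \cite{KM76}, with values in graded lines, with the Koszul sign rule and with unit objects $1_L$, $1_\Lambda$.
We need two standard properties.
\begin{itemize}
\item[(D1)]
A \emph{matching} on a bounded complex $C$ of finite free modules is an isomorphism $\alpha:C^{\mathrm{even}}\isom C^{\mathrm{odd}}$, possibly unrelated to the differential.
It trivializes $\Det(C)=\Det(C^{\mathrm{even}})\boxtimes\Det(C^{\mathrm{odd}})^{-1}$ by $x\otimes f\mapsto f(\det(\alpha)x)$, compatibly with short exact sequences.
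Exchanging the partners of two copies of a module $U$ multiplies this trivialization by $(-1)^{\operatorname{rank}U}$.
An acyclic complex $C$ over a field is a sum of acyclic two-term complexes, and its canonical trivialization $\tau_C$ matches the two terms of each by the differential.
For a complex $[U\xrightarrow{\beta}U]$ in degrees $0,1$, we write $u$ for the basis of its determinant given by the identity matching.
Thus $\tau(u)=\det\beta$ if $\beta$ is invertible.
\item[(D2)]
An exact sequence $0\to C'\to C\to C''\to0$ of perfect complexes gives an isomorphism $\Det(C')\boxtimes\Det(C'')\isom\Det(C)$, written $x\otimes y\mapsto x\cdot y$.
It is compatible with quasi-isomorphisms and derived base change.
If $C''$ is acyclic, then $x\cdot y$ is $\tau(y)$ times the image of $x$.
Over a field we identify $\Det(C)$ with $\Det(\HH^\bullet(C))$, and the product then depends only on the long exact sequence.
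Indeed, it cancels the coimage of the connecting map $\partial$ against its image, and uses $0\to\operatorname{coker}\partial\to\HH^\bullet(C)\to\ker\partial\to0$.
\end{itemize}

\section{$\pg$-modules over Robba rings and their lattices}\label{S2}

This section first states the known results on $\pg$-modules that we use.
We then introduce steps between lattices and prove the key result, Proposition \ref{resolution}.

\subsection{Review of de Rham $\pg$-modules}

We refer to \cite{Ber02}, \cite{Ber08} and \cite[\S2]{Nak14} for the following.
The ring $\calR_L$ is the union of the rings $\calR_L^{(n)}$ of analytic functions on $|\zeta_{p^n}-1|\leq|T|<1$.
Put $t=\log(1+T)$.
By \cite{Laz62} these rings are B\'ezout domains, and the maps $\iota_m:T\mapsto\zeta_{p^m}\exp(t/p^m)-1$ induce isomorphisms
\begin{equation}\label{lazard}
\calR_L^{(n)}/t^k\isom\prod_{m\geq n}L_m[[t]]/t^k\qquad(k\geq1).
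\end{equation}

Let $D$ be a de Rham $\pg$-module of rank $r$ over $\calR_L$.
It has a canonical model $D^{(n)}$ over $\calR_L^{(n)}$ for large $n$.
For $m\geq n$, the base change of this model along $\iota_m$ is denoted by $\ddifm^+(D)$.
For large $m$ it is given in terms of the filtered space $\ddr(D)$ by
\begin{equation}\label{dif}
\ddifm^+(D)=\sum_{i\in\Z}t^iL_m[[t]]\otimes_L\ddr^{-i}(D)\ \subseteq\ L_m((t))\otimes_L\ddr(D).
\end{equation}
Letting $\tr=p^{-1}\mathrm{Tr}_{L_{m+1}/L_m}$ act on coefficients, we have
\begin{equation}\label{iota}
\iota_{m+1}\circ\phi=\iota_m,\qquad \iota_m\circ\psi=\tr\circ\iota_{m+1}.
\end{equation}
The Hodge--Tate weights $h_1,\dots,h_r$ of $D$ are the integers $h$, each repeated $\dim\mathrm{gr}^{-h}\ddr(D)$ times, and $h_D$ is their sum.
Berger's $\nrig(D)$ is the unique $\pg$-module $N\subseteq D[1/t]$ with $N[1/t]=D[1/t]$ whose weights are all zero.

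For $Z=D$, $D[1/t]$ or a quotient of $D$, we consider the complexes
\begin{align*}
C_{\phi,\gamma}(Z)&=[Z^\Delta\xrightarrow{(\gamma-1,\phi-1)}Z^\Delta\oplus Z^\Delta\xrightarrow{(\phi-1)\oplus(1-\gamma)}Z^\Delta],\\
C_\psi(Z)&=[Z\xrightarrow{\psi-1}Z],
\end{align*}
in degrees $[0,2]$ and $[1,2]$ respectively, and we write $\HH^i(Z)$ for the cohomology of the first.
For $Z=D$ they are perfect over $L$ and over $\Lambda$ respectively \cite{Liu08}, \cite{KPX14}.

Let $D^*=D^\vee(\chi)$, and let $[\ ,\ ]_\dR:\ddr(D^*)\times\ddr(D)\to L$ be the de Rham pairing.
As in \cite[\S2A]{Nak17a}, the perfect Tate pairing $\HH^i(D^*)\times\HH^{2-i}(D)\to L$ is given for $i=0,1$ by
\begin{equation}\label{cup}
\langle z,[y]\rangle=\inv[z(y)],\qquad
\langle[x_1,y_1],[x_2,y_2]\rangle=\inv[x_1(\gamma y_2)-y_1(\phi x_2)].
\end{equation}
Here $\inv:\HH^2(\calR_L^*)\isom L$ is the trace, normalized so that the adjunction in (2) below holds.
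We abbreviate
\begin{gather*}
V=\ddr(D),\qquad V^0=\ddr^0(D),\qquad t(D)=V/V^0,\\
X=\dcris(D)=D[1/t]^\Gamma\subseteq V,\qquad Y=\dcris(D^*)^\vee.
\end{gather*}
Note that $V$, $X$ and $Y$ depend only on $D[1/t]$.

\begin{Theo}[{\cite[\S\S2.3--2.4]{Nak14}, \cite[\S\S2B, 3C]{Nak17a}}]\label{BK}
The Bloch--Kato maps have the following properties.
\begin{enumerate}
\item Let $v\in V$. If $\tilde v\in D[1/t]^\Delta$ satisfies $\iota_m(\tilde v)-v\in\ddifm^+(D)$ for all large $m$, then $\exp_D(v)=[(\gamma-1)\tilde v,(\phi-1)\tilde v]$.
\item Let $\xi=[x,y]\in\HH^1(D)$. For large $m$, the element $\iota_m(x)-c\exp_D^*(\xi)$ lies in $(\gamma-1)(L_m((t))\otimes_LV)$.
Moreover $\langle\exp_{D^*}(z),\xi\rangle=[z,\exp^*_D(\xi)]_\dR$ for $z\in\ddr(D^*)$.
\item There is an acyclic complex $E(D)$ in degrees $[0,6]$, functorial in $D$:
\[
\HH^0(D)\to X\xrightarrow{a}X\oplus t(D)\to\HH^1(D)\to Y\oplus V^0\xrightarrow{b}Y\xrightarrow{\pi}\HH^2(D).
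\]
Its first three maps are the inclusion, $a(x)=((1-\phi)x,\bar x)$, and $\exp_{f,D}\oplus\exp_D$.
The last three are the transposes of these maps for $D^*$.
In particular, the component $\HH^1(D)\to V^0$ is $\exp^*_D$, one has $b(0,v)=[\,\cdot\,,v]_\dR$, and $\langle z,\pi(y)\rangle=y(z)$ for $z\in\HH^0(D^*)$.
\end{enumerate}
\end{Theo}

\subsection{Steps and their Iwasawa cohomology}

\begin{Defi}
A \emph{step of weight $j$} is an inclusion $D'\subseteq D$ of de Rham $\pg$-modules such that $D'[1/t]=D[1/t]$ and $\ddr^i(D')=\ddr^i(D)$ for all $i\neq-j$.
For such a step we put
\[ Q=D/D',\qquad W=\ddr^{-j}(D)/\ddr^{-j}(D'),\qquad d=\dim_LW. \]
\end{Defi}

The weights of $D'$ arise from those of $D$ by replacing $d$ copies of $j$ with $j+1$.
By \eqref{dif} we have $\ddifm^+(D)/\ddifm^+(D')=L_mt^j\otimes_LW$.
So the determinant of $D'^{(n)}\to D^{(n)}$, which divides a power of $t$, vanishes to order $d$ at each zero of $t$.
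This shows that $\det D'=t^d\det D$.
Twisting by a de Rham character of weight $k$ gives a step of weight $j+k$ with the same $d$.

\begin{Lemm}\label{chain}
Let $M$ be de Rham, $N=\nrig(M)$ and $M_j=M+t^jN$.
Then $M_{j+1}\subseteq M_j$ is a step of weight $j$.
Any $\pg$-module $M'$ with $M'[1/t]=M[1/t]$ is joined to $M$ by finitely many steps, taken in either direction.
\end{Lemm}

\begin{proof}
The module $M_j$ is finitely generated and torsion free, hence free, and so it is a $\pg$-module.
By \eqref{dif}, $\ddr^i(M_j)$ equals $\ddr(M)$ for $i\leq-j$ and $\ddr^i(M)$ for $i>-j$.
This gives the first claim.
Since $M_j=M$ for $j\gg0$ and $M_j=t^jN$ for $j\ll0$, and since $\nrig(M')=N$, both $M$ and $M'$ are joined to $t^jN$ for $j\ll0$.
\end{proof}

Put $\Omega=\varprojlim_{\tr}L_m$ and $G_m=\mathrm{Gal}(\Qp(\zeta_{p^m})/\Qp)$.
By the normal basis theorem, $L_m$ is free of rank one over the semisimple ring $L[G_m]$, and $\tr$ is the equivariant projection of $L_{m+1}$ onto $L_m$.
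Hence $\Omega$ is the product of the irreducible $L$-representations of $\Gamma$ with finite image, each taken once.
Fix $q\in\Omega$ with all components nonzero, and with component $1$ in $\Omega^\Gamma=L$.
It is a basis of $\Omega$ over $\varprojlim L[G_m]$.
This ring is $\Lambda/\nabla_0$ by \cite{Laz62}, because $\nabla_0$ has simple zeros at the characters of finite order and no other zeros.
Twisting by $\chi^j$, we see that $qt^j$ is a basis of $\Omega t^j$ over $\Lambda/\nabla_j$.

\begin{Prop}\label{resolution}
For a step of weight $j$, put $K=[\Lambda\otimes_LW\xrightarrow{\nabla_j}\Lambda\otimes_LW]$, in degrees $0,1$.
Then $Q^{\psi=1}=\Omega t^j\otimes_LW$, and the map $\lambda\otimes w\mapsto\lambda(qt^j)\otimes w$ in degree $1$ defines a quasi-isomorphism
\[ \rho:K\to C_\psi(Q). \]
\end{Prop}

\begin{proof}
For large $n$, the module $D^{(n)}/D'^{(n)}$ is finitely presented and killed by a power of $t$.
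By \eqref{lazard}, the maps $\iota_m$ therefore give
\begin{equation}\label{germs}
Q=\varinjlim_n\prod_{m\geq n}L_mt^j\otimes_LW.
\end{equation}
By \eqref{iota} we have $(\psi x)_m=\tr(x_{m+1})$.
As $\tr$ is surjective, the equations $\tr(x_{m+1})=x_m+y_m$ can be solved recursively for any $y$.
So $\psi-1$ is surjective on $Q$.
Its kernel consists of the $\tr$-compatible sequences, which form $\Omega t^j\otimes_LW\cong(\Lambda/\nabla_j)\otimes_LW$.
\end{proof}

\section{Big exponential maps between fundamental lines}\label{S3}

Here we recall the objects of the local $\varepsilon$-conjecture from \cite[\S\S3, 4A]{Nak17a} and \cite[\S3.1]{IN24}, and then read off the big exponential map from Proposition \ref{resolution}.

\subsection{de Rham $\varepsilon$-isomorphisms}

The module $\det D$ has a basis on which $\phi$ and $\Gamma$ act by scalars in $L$.
The $L$-line $\mathcal{L}(D)$ that it spans is canonical.
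One puts
\begin{align*}
\Delta_{L,1}(D)&=\Det_L(C_{\phi,\gamma}(D)),&\Delta_{L,2}(D)&=(\mathcal{L}(D),r),\\
\Delta^\Iw_{L,1}(D)&=\Det_\Lambda(C_\psi(D)),&\Delta^\Iw_{L,2}(D)&=\Delta_{L,2}(D)\otimes_L\Lambda,
\end{align*}
and $\Delta_L=\Delta_{L,1}\boxtimes\Delta_{L,2}$, $\Delta^\Iw_L=\Delta^\Iw_{L,1}\boxtimes\Delta^\Iw_{L,2}$.

For a character $\delta$, define $f_\delta:\Lambda\to L$ and $g_\delta:\Lambda\to\Lambda$ by sending $\sigma\in\Gamma$ to $\delta(\sigma)^{-1}$ and to $\delta(\sigma)^{-1}\sigma$.
The specialization
\[ \ev_\delta:\Delta^\Iw_L(D)\otimes_{f_\delta}L\isom\Delta_L(D(\delta)) \]
is induced by the twisting isomorphism $\Delta^\Iw_L(D)\otimes_{g_\delta}\Lambda\cong\Delta^\Iw_L(D(\delta))$, followed by $\ev_\one$ for $D(\delta)$.
To describe $\ev_\one$, take the projective resolution $P=[\Lambda p_\Delta\xrightarrow{\gamma-1}\Lambda p_\Delta]$ of $L$, in degrees $-1,0$.
Up to signs, $P\otimes_\Lambda C_\psi(Z)$ is the $(\psi,\gamma)$-complex of $Z$, and there is a natural morphism
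\begin{equation}\label{descent}
(\id,\ \id\oplus\psi,\ -\psi):C_{\phi,\gamma}(Z)\to P\otimes_\Lambda C_\psi(Z),
\end{equation}
where the first summand in degree $1$ is $P^0\otimes C^1_\psi(Z)$.
It is a quasi-isomorphism for $\pg$-modules \cite[\S2.3]{KPX14}, hence also for the quotient $Q$ of a step.
The map $\ev_\one$ is induced by \eqref{descent}, up to a normalizing constant which depends only on $r$ and so plays no role below.

Cancel the two copies of $X$ and the two copies of $Y$ in $E(D)$ by the identity matching, and use $\Det(V^0)\boxtimes\Det(t(D))=\Det(V)$.
This identifies $\Det(E(D))$ with $\Delta_{L,1}(D)\boxtimes\Det(V)$, and gives
\begin{equation}\label{theta}
\theta(D)=(-1)^{\dim t(D)}\,\tau_{E(D)}^{-1}:1_L\isom\Delta_{L,1}(D)\boxtimes\Det(V).
\end{equation}
The sign is that of \cite{IN24}, written in the conventions of (D1).
For instance, let $X=Y=0$, and let $\eta\in\det\HH^1(D)$ correspond to a basis $\omega$ of $\det V$ under $\exp_D$ and $\exp_D^*$.
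Then $\theta(D)^{-1}(\eta^\vee\otimes\omega)=(-1)^{\dim V^0}$, which is the formula in the proof of \cite[Lemma 4.4.2]{IN24}.
Remark \ref{signs} shows that there is no other choice of sign.

Next, let $\varepsilon(D)$ be the local constant of the Weil--Deligne representation of $D$.
We need to know only that it depends on $D[1/t]$ alone.
The formula
\[ f_D(x)=\varepsilon(D)^{-1}\,t^{-h_D}\,\iota_m(\phi^mx)\qquad(m\gg0) \]
defines an isomorphism $f_D:\Delta_{L,2}(D)\isom\Det(V)$.
Finally, put $\Gamma(D)=\prod_i\Gamma^*(h_i)^{-1}$, where $\Gamma^*(h)$ is $(h-1)!$ for $h\geq1$ and $(-1)^h/(-h)!$ for $h\leq0$.
The de Rham $\varepsilon$-isomorphism is
\[ \varepsilon^\dR_L(D)=\Gamma(D)\,(\id\boxtimes f_D^{-1})\circ\theta(D):1_L\isom\Delta_L(D). \]

\begin{Conj}[Kato, Nakamura]\label{conj}
Some isomorphism $\varepsilon^\Iw_L(D):1_\Lambda\isom\Delta^\Iw_L(D)$ specializes under $\ev_\delta$ to $\varepsilon^\dR_L(D(\delta))$ for every de Rham character $\delta$.
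\end{Conj}

Such an isomorphism is unique, by Zariski density of the de Rham characters.

\subsection{Big exponential maps}

Let $M$ and $M'$ be de Rham with $M[1/t]=M'[1/t]$.
The module $M[1/t]$ is the union of the $M_j$ of Lemma \ref{chain}.
So by Proposition \ref{resolution}, the map $C_\psi(M)\to C_\psi(M[1/t])$ becomes a quasi-isomorphism over $\calK$.
The same holds for $M'$, and we obtain isomorphisms
\[ \can:\Delta^\Iw_{L,1}(M')\otimes_\Lambda\calK\isom\Delta^\Iw_{L,1}(M)\otimes_\Lambda\calK, \]
transitive in the pair $(M',M)$.
Define $\ell_h\in\calK^\times$ for $h\in\Z$ by $\ell_0=1$ and $\ell_{h+1}=\nabla_h\ell_h$.
Put $\ell(M)=\prod_i\ell_{h_i}$, the product over the weights of $M$.

\begin{Defi}
We put $\Exp_1(M',M)=\ell(M')\ell(M)^{-1}\can$, and let $\Exp_2(M',M):\Delta^\Iw_{L,2}(M')\isom\Delta^\Iw_{L,2}(M)$ be multiplication by $(-t)^{h_M-h_{M'}}$.
We write $\Exp(M',M)$ for their product, and set $\Exp(M)=\Exp(\nrig(M),M)$.
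\end{Defi}

These maps are transitive.
The second is well defined because $\mathcal{L}(D')=t^d\mathcal{L}(D)$ for a step.

\begin{Prop}\label{integral}
For a step $D'\subseteq D$ we have
\begin{equation}\label{expstep}
\Exp_1(D',D)(x)=x\cdot\rho(u).
\end{equation}
In general, $\Exp(M',M)$ restricts to an isomorphism $\Delta^\Iw_L(M')\isom\Delta^\Iw_L(M)$ over $\Lambda$, and it commutes with twisting by de Rham characters.
\end{Prop}

\begin{proof}
Over $\calK$ the complex $K$ is acyclic, and $\tau_K(u)=\nabla_j^d=\ell(D')/\ell(D)$.
So \eqref{expstep} follows from (D2).
As $\rho(u)$ is a $\Lambda$-basis of $\Det_\Lambda(C_\psi(Q))$, the map $\Exp_1(D',D)$ is an isomorphism over $\Lambda$.
It commutes with twisting because $\can$ does, and because $g_\delta(\nabla_j)=\nabla_{j+k}$ for $\delta$ of weight $k$.
The map $\Exp_2$ clearly commutes with twisting.
The general case follows from Lemma \ref{chain}.
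\end{proof}

\begin{Rema}
This is the isomorphism of \cite[\S3.2]{IN24}.
There one takes, for $h\gg0$, the $r$-th exterior power of $\ell_h=\nabla_0\cdots\nabla_{h-1}:N^{\psi=1}\to M^{\psi=1}$ over $\calK$.
One divides it by the factor $\prod_i\nabla_{h_i}\cdots\nabla_{h-1}=\ell_h^r/\ell(M)$ of theorem $\delta(D)$, and passes to inverse lines.
The result is $\ell(M)^{-1}\can$.
The definitions of $\Exp_2$ are identical.
\end{Rema}

\section{The interpolation formula for $\Exp(M)$}\label{S4}

We now state the theorem for an arbitrary pair of lattices and reduce it to an identity for a single step.
The remaining subsections prove that identity.

\subsection{Statement of the result}

Write $\Exp(M',M)_\delta$ for the isomorphism $\ev_\delta\circ(\Exp(M',M)\otimes_{f_\delta}\id)\circ\ev_\delta^{-1}$, and similarly for the two factors.
The theorem of the introduction is the case $M'=\nrig(M)$ of the next two statements.

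\begin{Theo}\label{main}
Let $M,M'$ be de Rham $\pg$-modules with $M[1/t]=M'[1/t]$.
For every de Rham character $\delta:\Gamma\to L^\times$,
\[ \Exp(M',M)_\delta\circ\varepsilon^\dR_L(M'(\delta))=\varepsilon^\dR_L(M(\delta)). \]
\end{Theo}

\begin{Coro}
Conjecture \ref{conj} holds for $M$ if and only if it holds for $M'$, and then $\varepsilon^\Iw_L(M)=\Exp(M',M)\circ\varepsilon^\Iw_L(M')$.
\end{Coro}

\begin{proof}
If $\varepsilon^\Iw_L(M')$ exists, the right hand side has the required specializations by Theorem \ref{main}.
The situation is symmetric in $M$ and $M'$.
\end{proof}

Put $j^*=j$ for $j\neq0$ and $0^*=1$, so that $\Gamma^*(j+1)=j^*\Gamma^*(j)$.

\begin{Prop}\label{key}
Let $D'\subseteq D$ be a step of weight $j$, and put $\calE=\Exp_1(D',D)_\one$.
Then
\[ (\calE\boxtimes\id)\circ\theta(D')=(-j^*)^d\,\theta(D). \]
\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{key}]
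By twisting we may take $\delta=\one$.
By transitivity and Lemma \ref{chain} we may take $(M',M)$ to be a step $(D',D)$.
Since $h_{D'}=h_D+d$ and $\varepsilon(D')=\varepsilon(D)$, we have $f_D((-t)^{-d}x)=(-1)^df_{D'}(x)$ for $x\in\mathcal{L}(D')$.
Therefore
\[ \Exp(D',D)_\one\circ\varepsilon^\dR_L(D')=\Gamma(D')(-1)^d(-j^*)^d\,(\id\boxtimes f_D^{-1})\circ\theta(D). \]
This is $\varepsilon^\dR_L(D)$, because $\Gamma(D)=(j^*)^d\,\Gamma(D')$.
\end{proof}

\subsection{Proof for nonzero weight}

For a step of any weight $j$, put $\overline K=L\otimes_\Lambda K=[W\xrightarrow{-j}W]$.
The base change of $\rho$ along $f_\one$ is the chain of quasi-isomorphisms
\[ \bar\rho:\quad\overline K\longleftarrow P\otimes_\Lambda K\xrightarrow{\ \id\otimes\rho\ }P\otimes_\Lambda C_\psi(Q)\longleftarrow C_{\phi,\gamma}(Q). \]
By (D2), formula \eqref{expstep} specializes to
\begin{equation}\label{special}
\calE(x)=x\cdot\bar\rho(u),
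\end{equation}
where the product refers to $0\to C_{\phi,\gamma}(D')\to C_{\phi,\gamma}(D)\to C_{\phi,\gamma}(Q)\to0$.

\begin{proof}[Proof of Proposition \ref{key} for $j\neq0$]
The complex $\overline K$ is acyclic and $\tau(u)=(-j)^d$.
So the inclusion induces an isomorphism $\HH^\bullet(D')\isom\HH^\bullet(D)$, and $\calE$ is $(-j)^d$ times its determinant.
We also have $\ddr^0(D')=\ddr^0(D)$.
Hence $E(D')\to E(D)$ is an isomorphism, equal to the identity on all terms other than the $\HH^i$.
It therefore carries $\theta(D')$ to $\theta(D)$.
\end{proof}

\subsection{A finite-dimensional model for cohomology}

For any de Rham $D$, let $F(D)$ be the complex
\[ X\oplus V^0\longrightarrow(X\oplus V)\oplus(Y\oplus V^0)\longrightarrow Y \]
in degrees $[0,2]$, with differentials
\[ (x,v)\mapsto\bigl((\phi-1)x,\ v-x;\ 0,\ 0\bigr),\qquad(x,v;y,v')\mapsto-b(y,v'). \]
Choose a section $s$ of the surjection $\HH^1(D)\to\ker b$.
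By Theorem \ref{BK}(3), the maps
\[ (x,v)\mapsto x,\qquad(x,v;y,v')\mapsto\exp_{f,D}(x)+\exp_D(v)+s(y,v'),\qquad y\mapsto\pi(y) \]
on cocycles identify $\HH^\bullet(F(D))$ with $\HH^\bullet(D)$.
The resulting identification $\Det(F(D))=\Delta_{L,1}(D)$ is independent of $s$.
In $F(D)\oplus V[0]$, each of $X$, $Y$, $V^0$ and $V$ occurs once in even degree and once in odd degree.
Matching these copies by the identity gives
\[ \vartheta(D):\Delta_{L,1}(D)\boxtimes\Det(V)\isom1_L. \]
This is only a rewriting of $\theta(D)^{-1}$.

\begin{Lemm}\label{model}
We have $\theta(D)^{-1}=(-1)^{r+\dim X+\dim Y}\vartheta(D)$.
In particular, the sign depends only on $D[1/t]$.
\end{Lemm}

\begin{proof}
The quotient of $F(D)$ by the acyclic subcomplex $I=[V^0\xrightarrow{\id}V^0\subseteq V]$ is
\[ G=[X\xrightarrow{-a}X\oplus t(D)]\oplus[Y\oplus V^0\xrightarrow{-b}Y]. \]
The terms of $E(D)$ other than the $\HH^i(D)$ form a copy $G'$ of $G$, with the opposite parity and with differentials $a,b$.
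Thus
\[ \Det(E(D))=\Det(\HH^\bullet(G))\boxtimes\Det(G')=\Det(G\oplus G'). \]
We claim that $\tau_{E(D)}$ is given by matching $G$ identically with $G'$.
Decompose $a$ and $b$ into sums of maps $L\to0$, $0\to L$ and $\id:L\to L$.
Using $s$, the complex $E(D)$ decomposes accordingly.
For the first two kinds the claim is the definition of $\tau$.
For the third, $\tau$ matches the two terms in $G$ by $-1$ and the two terms in $G'$ by $1$.
Exchanging partners cancels this sign, and the claim follows.

Now split $V=V^0\oplus t(D)$, and regard $\tau_{E(D)}$ and $\vartheta(D)$ as trivializations of $\Det(F(D)\oplus G')$.
The former matches $G$ with $G'$, and the two terms of $I$ with each other.
The latter matches the copies of $X$, of $Y$ and of $V^0$ within $F(D)$, the copies of $X$ and of $Y$ within $G'$, and $V$ with $V^0\oplus t(D)\subseteq G'$.
They differ by one exchange of partners for each of $X$, $Y$ and $V^0$.
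Hence $\tau_{E(D)}=(-1)^{\dim X+\dim Y+\dim V^0}\vartheta(D)$, and we conclude by \eqref{theta}.
\end{proof}

\subsection{Proof for weight zero}

Let $D'\subseteq D$ be a step of weight $0$.
The complexes $F(D')\subseteq F(D)$ differ only in the two summands $V^0$, so we have an exact sequence
\begin{equation}\label{Fseq}
0\to F(D')\to F(D)\to\overline K=[W\xrightarrow{0}W]\to0.
\end{equation}
We regard $W$ as the space of constant sequences in \eqref{germs}.
These are fixed by $\phi$, $\psi$ and $\Gamma$.
Define a morphism $g:\overline K\to C_{\phi,\gamma}(Q)$ by $w\mapsto w$ in degree $0$ and $w\mapsto(cw,0)$ in degree $1$.

\begin{Lemm}\label{sign}
The morphism $g$ is a quasi-isomorphism, and $\bar\rho(u)=(-1)^dg(u)$.
\end{Lemm}

\begin{proof}
It suffices to show that $\bar\rho=-c^{-1}g$ on $\HH^0$ and $\bar\rho=c^{-1}g$ on $\HH^1$.
The element $\mu=p_\Delta\nabla_0/(\gamma-1)\in\Lambda p_\Delta$ takes the value $c^{-1}$ at $\one$ and vanishes at all other characters of finite order.
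So $\mu q=c^{-1}$.
In degree $0$, an element $w\in W$ lifts to the cocycle
\[ (p_\Delta\otimes w,\ -\mu\otimes w)\in(P^0\otimes K^0)\oplus(P^{-1}\otimes K^1), \]
whose image under $\id\otimes\rho$ is $-\mu q\otimes w=-c^{-1}w$.
In degree $1$, it lifts to $p_\Delta\otimes w\in P^0\otimes K^1$, with image $(p_\Delta q\otimes w,0)$.
This is cohomologous to $(w,0)$, because $p_\Delta q-1\in(\gamma-1)\Omega^\Delta$.
Finally, \eqref{descent} fixes the cocycles $w$ and $(w,0)$.
\end{proof}

The kernel of $b$ for $D'$ is a subspace of the kernel of $b$ for $D$.
We may therefore choose the sections $s$ for $D'$ and $D$ compatibly with $\HH^1(D')\to\HH^1(D)$.

\begin{Lemm}\label{les}
Under $g$ and the above identifications, the long exact sequence of \eqref{Fseq} is that of $0\to D'\to D\to Q\to0$.
\end{Lemm}

\begin{proof}
Both sequences have the shape
\begin{multline*}
0\to\HH^0(D')\to\HH^0(D)\xrightarrow{(1)}W\xrightarrow{(2)}\HH^1(D')\to\HH^1(D)\\
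\xrightarrow{(3)}W\xrightarrow{(4)}\HH^2(D')\to\HH^2(D)\to0.
\end{multline*}
The unlabelled maps agree because $E$ is functorial.
For \eqref{Fseq}, the other four are induced by
\[ x\mapsto x,\qquad v\mapsto\exp_{D'}(v),\qquad\xi\mapsto\exp_D^*(\xi),\qquad v\mapsto-\pi([\,\cdot\,,v]_\dR), \]
where $v\in V^0=\ddr^0(D)$ and $\pi$ is the map for $D'$.
We now compute them for $0\to D'\to D\to Q\to0$.
Let $\tilde v\in D^\Delta$ lift the class of $v$ in $W\subseteq Q$, so that $\iota_m(\tilde v)-v\in\ddifm^+(D')$ for large $m$.

(1) If $x\in\HH^0(D)$, then $\iota_m(x)$ is the image of $x$ in $V$ for all large $m$.

(2) The connecting map sends $v$ to $[(\gamma-1)\tilde v,(\phi-1)\tilde v]$.
This is $\exp_{D'}(v)$ by Theorem \ref{BK}(1).

(3) Suppose that $\xi=[x,y]$ maps to $[cw,0]\in\HH^1(Q)$, so that $x-cw\in(\gamma-1)Q$.
Apply to $\iota_m(x)$ the $\Gamma$-invariant projection $L_m((t))\otimes_LV\to V$ given by the normalized trace of the constant term.
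The result has class $cw$ in $W$, and it equals $c\exp^*_D(\xi)$ by Theorem \ref{BK}(2).

(4) The connecting map sends $v$ to $[c(\phi-1)\tilde v]$.
Let $z\in\HH^0(D'^*)$, viewed as a morphism $D'\to\calR_L^*$.
The class $[c,0]\in\HH^1(\calR_L)$ has dual exponential $1$.
So \eqref{cup} and Theorem \ref{BK}(1),(2) give
\begin{align*}
\langle z,[c(\phi-1)\tilde v]\rangle&=\inv[c(\phi-1)z(\tilde v)]=-\langle\exp_{\calR_L^*}(z(v)),[c,0]\rangle\\
&=-[z(v),1]_\dR=-[z,v]_\dR.
\end{align*}
By Tate duality, $[c(\phi-1)\tilde v]=-\pi([\,\cdot\,,v]_\dR)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $j=0$]
The matching that defines $\vartheta(D)$ restricts to the one that defines $\vartheta(D')$, and induces the identity matching on the quotient $\overline K$.
By Lemma \ref{les} and (D2), it follows that
\[ \vartheta(D)\bigl((x\cdot g(u))\otimes\omega\bigr)=\vartheta(D')(x\otimes\omega) \]
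for $x\in\Delta_{L,1}(D')$ and $\omega\in\Det(V)$.
By \eqref{special} and Lemma \ref{sign}, this says that $\vartheta(D)\circ(\calE\boxtimes\id)=(-1)^d\vartheta(D')$.
Lemma \ref{model} turns it into $(\calE\boxtimes\id)\circ\theta(D')=(-1)^d\theta(D)$.
\end{proof}

The proof of Theorem \ref{main} is now complete.
We end with a comparison of sign conventions, which the proof does not use.

\begin{Rema}\label{signs}
Other conventions for inverse lines, or for the signs of the arrows of $E(D)$, change $\theta(D)$ by a sign whose exponent is a fixed linear combination of the ranks of these arrows.
Up to a sign depending only on $D[1/t]$, which does not affect Theorem \ref{main}, the change is therefore
\[ \sigma(D)=(-1)^{n_0\dim\HH^0(D)+n_1\dim t(D)+n_2\dim\HH^2(D)} \]
for fixed integers $n_i$.
We claim that $\sigma=1$ for any convention under which Conjecture \ref{conj} holds in rank one.
This applies to the convention of \cite{Nak17a}, which \cite{IN24} adopts.

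Indeed, let $N=\calR_Le$ with $e$ fixed by $\Gamma$ and $\phi(e)=\lambda e$, and let $M=tN$.
For $\delta$ of nonzero weight we have $E(M(\delta))\cong E(N(\delta))$, so $\sigma(M(\delta))=\sigma(N(\delta))$.
Theorem \ref{main} and density then give $\varepsilon^\Iw_L(M)=\Exp(M)\circ\varepsilon^\Iw_L(N)$ in the other convention as well.
Specializing at $\one$ gives $\sigma(M)=\sigma(N)$.
The choices $\lambda=p,\ 1,\ p^{-1}$ show that $n_1$, $n_0+n_1$ and $n_1+n_2$ are even.
\end{Rema}

\begin{thebibliography}{Nak17b}

\bibitem[BB08]{BB08} D.~Benois and L.~Berger, \emph{Th\'eorie d'Iwasawa des repr\'esentations cristallines II}, Comment. Math. Helv. \textbf{83} (2008).

\bibitem[Ber02]{Ber02} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002).

\bibitem[Ber03]{Ber03} L.~Berger, \emph{Bloch and Kato's exponential map: three explicit formulas}, Doc. Math., Extra Vol. Kato (2003).

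\bibitem[Ber08]{Ber08} L.~Berger, \emph{\'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es}, Ast\'erisque \textbf{319} (2008).

\bibitem[BK90]{BK90} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[FK06]{FK06} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Proc. St. Petersburg Math. Soc. XII, Amer. Math. Soc., 2006.

\bibitem[IN24]{IN24} T.~Ishida and K.~Nakamura, \emph{Local $\varepsilon$-conjecture and $p$-adic differential equations}, Doc. Math. \textbf{29} (2024), 1125--1156. Numbering as in arXiv:2302.09744.

\bibitem[Kat93]{Kat93} K.~Kato, \emph{Lectures on the approach to Iwasawa theory for Hasse--Weil $L$-functions via $B_{\mathrm{dR}}$, Part II}, preprint, 1993.

\bibitem[KM76]{KM76} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. \textbf{39} (1976).

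\bibitem[KPX14]{KPX14} K.~S.~Kedlaya, J.~Pottharst and L.~Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[Laz62]{Laz62} M.~Lazard, \emph{Les z\'eros des fonctions analytiques d'une variable sur un corps valu\'e complet}, Publ. Math. IH\'ES \textbf{14} (1962).

\bibitem[Liu08]{Liu08} R.~Liu, \emph{Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring}, Int. Math. Res. Not. (2008).

\bibitem[LVZ15]{LVZ15} D.~Loeffler, O.~Venjakob and S.~L.~Zerbes, \emph{Local epsilon isomorphisms}, Kyoto J. Math. \textbf{55} (2015).

\bibitem[Nak14]{Nak14} K.~Nakamura, \emph{Iwasawa theory of de Rham $(\varphi,\Gamma)$-modules over the Robba ring}, J. Inst. Math. Jussieu \textbf{13} (2014).

\bibitem[Nak17a]{Nak17a} K.~Nakamura, \emph{A generalization of Kato's local $\varepsilon$-conjecture for $(\varphi,\Gamma)$-modules over the Robba ring}, Algebra Number Theory \textbf{11} (2017), 319--404.

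\bibitem[Nak17b]{Nak17b} K.~Nakamura, \emph{Local $\varepsilon$-isomorphisms for rank two $p$-adic representations of $\mathrm{Gal}(\overline{\mathbf{Q}}_p/\mathbf{Q}_p)$ and a functional equation of Kato's Euler system}, Camb. J. Math. \textbf{5} (2017).

\bibitem[Per94]{Per94} B.~Perrin-Riou, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques sur un corps local}, Invent. Math. \textbf{115} (1994).

\bibitem[RJ18]{RJ18} J.~Rodrigues Jacinto, \emph{La conjecture $\varepsilon$ locale de Kato en dimension $2$}, Math. Ann. \textbf{372} (2018).

\bibitem[Ven13]{Ven13} O.~Venjakob, \emph{On Kato's local $\varepsilon$-isomorphism conjecture for rank-one Iwasawa modules}, Algebra Number Theory \textbf{7} (2013).

\end{thebibliography}

\end{document}
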